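# Thermodynamic Stability of a d-wave Superconductor Along a Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the order parameter of a clean $d_{x^2-y^2}$ superconductor can remain uniform along a specular wall. We use weak-coupling quasiclassical theory, allow subdominant pairing, and neglect magnetic screening. An exact free energy inequality shows that the real solution is unstable at low temperature for every misorientation $\phi_o\neq0$. It also shows that a uniform surface state carrying a net current is never the equilibrium state. In particular, the uniform $d+is$ transition at a (110) wall is pre-empted by a modulated state for every $s$-wave coupling. For small $\phi_o$ we derive $T^*=\Lambda\phi_o^2\Delta_0/4$, where $\Lambda$ is the norm of an explicit kernel and $0.64<\Lambda\le1$ without mixing. In this limit the surface is modulated at all temperatures below $T^*$, whatever the degree of mixing.

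## I. Introduction

Reflection from a wall breaks $d$-wave pairs and admits order parameter components that are absent in the bulk. Buchholtz, Palumbo, Rainer and Sauls [1] computed the resulting gap profiles and surface free energy as functions of orientation and mixing. Their order parameter was real and uniform along the wall. A misoriented wall also binds zero-energy states [2], and at low temperature these make both restrictions questionable.

The zero-energy states can be shifted by an imaginary subdominant component, which gives the uniform $d+is$ state [3–5]. They can also be shifted by a spontaneous Meissner flow, below a temperature of order $(\xi/\lambda)T_c$ [6,7]. Håkansson, Löfwander and Fogelström [8] found a third possibility numerically: a periodic pattern of currents below $0.18T_c$, now called a phase crystal. They saw it for misorientations from $45^\circ$ down to about $23^\circ$, and also in calculations with an $s$-wave admixture.

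Holmvall *et al.* explained the pattern by a variational calculation for the (110) wall with a constant gap amplitude [9]. They also mapped $T^*(\phi_o)$ numerically and fitted it to the spectral weight of the zero-energy states [10]. That fit is quadratic at small angles. The effects of impurities and of finite size were studied in Ref. [11]. In Ref. [10] the $d+is$ state is treated as a competitor, to be favored when its own transition temperature is the higher one.

We settle three questions that these calculations leave open. First, there is no critical misorientation. Second, the uniform $d+is$ transition never comes first, however strong the $s$-wave coupling, because any net surface current drives a modulation. This mechanism is the superconducting analogue of the stress domains of Marchenko and of Alerhand *et al.* [12]. Third, at small misorientation the onset temperature can be obtained without adjustable parameters, and a uniform equilibrium state can be excluded below it, for all the pairing channels of Ref. [1].

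Section II derives the inequalities we need, Section III contains the results, and Section IV discusses their scope. No numerical solution is used.

## II. Quasiclassical Theory

We set $\hbar=k_B=v_f=1$ and write $N$ for the density of states per spin. The Fermi surface is a cylinder and the superconductor fills $x>0$. The momentum angle $\phi$ is measured from the crystal axis and the wall normal lies at $\phi_o\in[0,\pi/4]$. The order parameter is

$$\Delta(\phi,\mathbf R)=\sum_X\Delta_X(\mathbf R)Y_X(\phi),$$

with $Y_X=1,\cos4\phi,\sin4\phi,\cos2\phi,\sin2\phi$ for $X=s,g_1,g_2,d_1,d_2$. The amplitudes may be complex and may depend on $y$. The stable bulk phase is $\Delta_0\cos2\phi$, and $\xi=1/\Delta_0$. As in Ref. [1], we omit the vector potential.

A trajectory $\gamma$ is labeled by its outgoing angle $\theta=\phi-\phi_o\in(-\pi/2,\pi/2)$ and its point of reflection $y_0$. Along it, $x=|s|\cos\theta$ and $y=y_0+s\sin\theta$. The measure on trajectories is $d\gamma=\cos\theta\,d\theta\,dy_0/2\pi$. The Eilenberger free energy, in Riccati form [8,13], is

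$$F=N\int d^2R\sum_X\langle Y_X^2\rangle|\Delta_X|^2\ln\frac{T}{T_{cX}}+N\int d\gamma\,\Phi,\qquad
\Phi=4\pi T\sum_{\epsilon>0}\int ds\left[\frac{|\Delta|^2}{2\epsilon}-\mathrm{Re}\,\Delta^*a\right].\tag{1}$$

Here $\epsilon$ runs over Matsubara energies, $\langle\cdot\rangle$ is the angular average, and $a$ is the solution with $|a|<1$ of

$$a'=\Delta-2\epsilon a-\Delta^*a^2 .\tag{2}$$

The integral $\int\Delta^*a\,ds$ equals $\ln\det(i\epsilon-H)$, measured from the normal state, for the Andreev operator

$$H=-i\tau_3\partial_s+\tau_1\,\mathrm{Re}\,\Delta+\Gamma\,\mathrm{Im}\,\Delta,\qquad\Gamma=-\tau_2 .$$

At $T>0$ the theory is exponentially local. The $\Delta$ terms in (2) generate isometries of the Poincaré disk, while the $\epsilon$ term contracts it at a rate of at least $2\epsilon$. A change of $\Delta$ is therefore forgotten along a trajectory at least as fast as $e^{-2\pi T|s-s'|}$.

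Multiplying $\Delta$ by $e^{i\chi(\mathbf R)}$ is gauge equivalent to replacing $H$ by $H+p$, where $p(s)=\frac12\,d\chi/ds$. One has

$$\Phi[e^{i\chi}\Delta]-\Phi[\Delta]=\int p^2ds-2\pi T\,\mathrm{Tr}\left[\ln\cosh\frac{H+p}{2T}-\ln\cosh\frac{H}{2T}\right].\tag{3}$$

This is the usual separation into diamagnetic and paramagnetic parts. To check it, expand both sides in $\Delta$ and $p$. Terms that contain both converge absolutely in frequency and momentum, so the frequency sum may be done first, which gives the trace. The left side has no $\Delta$-independent term. On the right, the normal-state paramagnetic energy $-\int p^2ds$ cancels the first term.

Because $\ln\cosh$ is convex, the trace in (3) is convex in $p$ and lies above its tangent at $p=0$. Summing over trajectories gives, for any $\Delta$,

$$F[e^{i\chi}\Delta]\le F[\Delta]+\int\mathbf j\cdot\nabla\chi\,d^2R+\frac N8\int|\nabla\chi|^2d^2R .\tag{4}$$

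The vector $\mathbf j=\delta F/\delta\nabla\chi$ is evaluated in the state $\Delta$ and is proportional to the electric current. For a state that is uniform along the wall, the net current is

$$J=\int_0^\infty j_y\,dx=-\frac N4\int_{-\pi/2}^{\pi/2}d\theta\,\sin\theta\cos\theta\;\mathrm{Tr}\tanh\frac{H_\theta}{2T}.\tag{5}$$

For real $\Delta$ there is a sharper bound. The asymptotic gaps $\Delta_{\rm out,in}=\Delta_0\cos(2\theta\pm2\phi_o)$ have opposite signs when $\big||\theta|-\pi/4\big|<\phi_o$. Each such trajectory has a normalized zero mode [2] with

$$|\psi(s)|^2\propto\exp\Big[-2\,\mathrm{sgn}(\Delta_{\rm out})\int_0^s\Delta\,ds'\Big].$$

All other levels come in pairs $\pm E$ exchanged by $\Gamma$, and the two members of a pair have the same expectation value of $p$.

Apply Peierls' inequality, $\mathrm{Tr}\,f(H+p)\ge\sum_nf(\langle n|H+p|n\rangle)$ for convex $f$, in the eigenbasis of $H$. Each pair makes a nonnegative contribution to the trace in (3), since $\ln\cosh$ is even and convex. Keeping only the zero modes, we obtain

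$$F[e^{i\chi}\Delta]-F[\Delta]\le\frac N8\int|\nabla\chi|^2d^2R-2\pi NT\int' d\gamma\,\ln\cosh\frac{E_\gamma}{2T},\qquad E_\gamma=\int|\psi|^2p\,ds .\tag{6}$$

The prime restricts the integral to sign-changing trajectories. Neither (4) nor (6) requires $\chi$ to be small or slowly varying.

We shall also use the Neumann Green function of $-\partial_x^2+Q^2$ on the half line,

$$G_Q(x,x')=\frac{e^{-|Q||x-x'|}+e^{-|Q|(x+x')}}{2|Q|}.$$

For $Q>0$ and $\mathrm{Re}\,c,\ \mathrm{Re}\,c'>0$,

$$\iint e^{-cx}G_Q(x,x')e^{-c'x'}dx\,dx'=\frac1{(c+Q)(c'+Q)}\left[\frac1Q+\frac1{c+c'}\right].\tag{7}$$

## III. Results

We first vary only the overall phase, which is possible already for pure $B_1$ pairing. We then allow imaginary subdominant components. Throughout, "uniform" means independent of $y$.

### A. Simple d-wave Model

For a real uniform profile, define the healing integral and the extent of the zero mode by

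$$D=\sup_\phi\int_0^\infty|\Delta(\phi,x)-\Delta_0\cos2\phi|\,dx,\qquad \ell_\theta=\int|s|\,|\psi|^2ds .$$

**Result 1.** *Let $0<\phi_o\le\pi/4$, and take any real uniform profile with $D<\infty$, with or without subdominant components. An arbitrarily weak phase modulation lowers its free energy if, for some $Q>0$,*

$$T<\frac Q2\int_{\pi/4-\phi_o}^{\pi/4+\phi_o}\cos\theta\,\big[\max(\sin\theta-Q\ell_\theta,0)\big]^2d\theta .\tag{8}$$

*This condition is met at $T=0$, and for all $T<c\,e^{-11D}\phi_o^2\Delta_0$, where $c>0$ is an absolute constant.*

To prove this, take $\chi=t\,e^{-Qx}\cos Qy$. The first term of (6) is then $Nt^2Q/16$ per unit length of wall.

For $\theta>0$, the coefficient of $\sin Qy_0$ in $p(s)$ is the same on both legs of the trajectory:

$$-\tfrac12tQ\;\mathrm{Im}\big[e^{i\theta}\exp(-Q|s|e^{i\theta})\big].$$

The derivative of the bracket with respect to $Q|s|$ has modulus at most one. Its imaginary part is therefore at least $\sin\theta-Q|s|$. The average of $E_\gamma^2$ over $y_0$ is then at least $\frac18t^2Q^2[\max(\sin\theta-Q\ell_\theta,0)]^2$. Trajectories with $\theta<0$ are the same paths reversed, and they contribute equally.

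For small $t$, the last term of (6) is $-(\pi N/4T)\int'E_\gamma^2\,d\gamma$. Comparing the two terms gives (8). At $T=0$ the last term is $-\pi N\int'|E_\gamma|\,d\gamma$, which is linear in $|t|$ and always dominates.

Finally, the normalized density $|\psi|^2$ differs from that of a step profile by a factor of at most $e^{4D/\cos\theta}$. For $|\theta-\pi/4|\le\phi_o/2$, both asymptotic gaps are at least $\Delta_0\sin\phi_o$ in magnitude. On this interval, therefore,

$$\ell_\theta\le\bar\ell\equiv e^{11D}/(2\Delta_0\sin\phi_o).$$

Choosing $Q=\sin(\pi/8)/2\bar\ell$ in (8) gives the last statement. ∎

Thus a real solution whose healing integral stays finite as $T\to0$ becomes unstable at a positive temperature, at every $\phi_o\ne0$. As a check, putting $Q=1/\lambda$ and $\ell_\theta=0$ in (8) reproduces the Meissner instability temperature of Ref. [7], including its coefficient.

*Small misorientation.* For $\phi_o\ll1$ the problem can be solved to leading order. Put

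$$\theta=\pi/4+\phi_ou,\qquad |u|<1,\qquad k_\pm=1\pm u,\qquad w=1-u^2 .$$

Then $|\Delta_{\rm out,in}|=2\phi_o\Delta_0k_\pm$, and the zero modes extend to a depth

$$\ell=1/(4\sqrt2\,\phi_o\Delta_0)\gg\xi .$$

We consider temperatures and Doppler shifts of order $\phi_o^2\Delta_0$, and phases that vary on the scale $\ell$. Three simplifications follow. Each has a relative error of order $\phi_o$, up to logarithms.

(i) The real profile may be replaced by a step. Write $\mathcal E=(\epsilon^2+\Delta^2)^{1/2}$. The jump of $\Delta$ on reflection changes the pair amplitude by an amount of order $\min(1,\phi_o\Delta_0/\mathcal E)\,e^{-2\mathcal E|s|}$. The gap equation then gives deviations from the bulk gap of order at most $\phi_o\Delta_0$ for $x<\xi$, $\phi_o/x$ for $\xi<x<\ell$, and $1/\Delta_0x^2$ beyond. Hence $D=O(\phi_o\ln\phi_o^{-1})$, and

$$|\psi|^2=2\phi_o\Delta_0\,w\,e^{-k_\pm x/\ell}$$

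on the outgoing and incoming legs. Readjustment of the real amplitudes to the shifted levels changes the energy only at relative order $\phi_o^2$.

(ii) The shifts are small compared with the gaps $\phi_o\Delta_0$ on these trajectories. The zero mode therefore moves by its first-order shift $E_\gamma$. Its second-order coupling to other levels is of order $\int|\psi|^2p^2ds/\min|\Delta_{\rm out,in}|\le2\int p^2ds$, so it has no low-temperature enhancement.

(iii) All other levels respond as they do in the bulk at $T=0$, where only the diamagnetic term of (3) survives. The exceptions are a layer of thickness $1/|\Delta(\phi)|$ at the wall and the directions with $|\Delta(\phi)|\ell\lesssim1$. These occupy a fraction of order $\phi_o$ of phase space, and their response is comparable to the diamagnetic one. Thermal quasiparticles contribute at order $\phi_o^2$.

To this accuracy (6) is an equality. Measure lengths in units of $\ell$ and the phase in units of $\phi_o/2$, and set $\tilde T=4T/\phi_o^2\Delta_0$. Then $E_\gamma=\frac12\phi_o^2\Delta_0\,e(u,y_0)$, and

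$$\delta F=\frac{N\phi_o^2}{16}\left\{\frac12\int|\nabla\chi|^2d^2R-\tilde T\int du\,dy_0\,\ln\cosh\frac e{\tilde T}\right\},\tag{9}$$

$$e=w\int_0^\infty dx\left[e^{-k_+x}(Z_y+Z_x)(x,y_0+x)+e^{-k_-x}(Z_y-Z_x)(x,y_0-x)\right],\tag{10}$$

with $\mathbf Z=\nabla\chi$.

For a Fourier component $e^{iQy}$, Eq. (10) reads $e=\int(V_xZ_x+V_yZ_y)\,dx$. After an integration by parts it reads $e=\int S\chi\,dx$. The functions are

$$V_{y,x}=w\big(e^{-(k_+-iQ)x}\pm e^{-(k_-+iQ)x}\big),\qquad
S=w\big(k_+e^{-(k_+-iQ)x}-k_-e^{-(k_-+iQ)x}\big).$$

The quadratic part of (9) turns negative when $\tilde T$ falls below the maximum of $\int|e|^2du\big/\int|\nabla\chi|^2$. That maximum is the largest eigenvalue of the kernel

$$K_\chi(Q;u,u')=\iint S(u,x)\,G_Q(x,x')\,S^*(u',x')\,dx\,dx',\tag{11}$$

which Eq. (7) gives in closed form.

**Result 2.** *For pure $B_1$ pairing, to leading order in $\phi_o$,*

$$T^*=\tfrac14\Lambda\,\phi_o^2\Delta_0,\qquad\Lambda=\sup_Q\|K_\chi(Q)\|,\qquad0.64<\Lambda\le1 .\tag{12}$$

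*The supremum is reached at a finite $Q\neq0$, so the period is proportional to $\xi/\phi_o$.*

For the lower bound, take $\chi=e^{-x/6}e^{iy/3}$. Then $\int|\nabla\chi|^2dx=5/12$, and

$$|e|^2=\frac{w^2(5-w)}{9B},\qquad B=w^2+\frac w2+\frac{865}{1296}.$$

We use $\int w\,du=\frac43$, $\int w^2du=\frac{16}{15}$ and $\int w^3du=\frac{32}{35}$. The Schwarz inequality gives

$$\Lambda\ge\frac4{15}\,\frac{\left[\int w(5-w)\,du\right]^2}{\int(5-w)B\,du}>\frac4{15}\,\frac{(28/5)^2}{13.01}>0.64 .$$

For the upper bound we estimate the trace of the positive kernel (11). For $Q\ge0$, Eq. (7) gives $K_\chi(Q;u,u)=w^2n$, with

$$n=\frac{4Q(2-w)+\big[w(1-w)+(2+3w)Q^2+4wQ^3+2Q^4\big]/(1+Q^2)}{w^2+4wQ+8Q^2+8Q^3+4Q^4}.\tag{13}$$

Since $3+4Q\le4(1+Q^2)$, the second term of the numerator is at most $w(1-w)+(2+4w)Q^2$. Put $Q=wq$ and drop $4Q^4$ from the denominator. The bound $wn\le\frac58(2-w)$ then follows from

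$$2+3w-12(2-w)q+(80-56w-32w^2)q^2+40w(2-w)q^3\ge0 .$$

The left side is concave in $w$, so it suffices to check the two endpoints. At $w=0$ it equals $2-24q+80q^2$. At $w=1$ it equals $40q(q-\frac25)^2+24q^2-18.4q+5$. Both are positive for $q\ge0$. Hence

$$\mathrm{Tr}\,K_\chi\le\tfrac58\int w(2-w)\,du=1 .$$

By (13), the trace equals $4/15$ at $Q=0$ and vanishes as $Q\to\infty$. Both values lie below $0.64$, so the maximum occurs in between. ∎

With $\Delta_0=2.14T_c$, Eq. (12) places $T^*/T_c$ between $0.34\phi_o^2$ and $0.54\phi_o^2$. The fit of Ref. [10], normalized to $0.18T_c$ at $45^\circ$, extrapolates to $0.48\phi_o^2$, which lies in this range.

### B. Extended d-wave Model

Subdominant channels offer uniform complex states as alternatives to the real solution. The following statement holds at any orientation and for any couplings.

**Result 3.** *Let $T>0$.*

*(a) A uniform solution that approaches the bulk exponentially and has $J\neq0$ does not minimize the surface free energy.*

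*(b) Suppose that the second variation about a real uniform solution has an exponentially localized uniform zero mode $i\eta(\phi,x)$. Suppose also that this mode carries a net current $J_1\ne0$ at first order. Then the real solution is strictly unstable to perturbations with small $Q\ne0$.*

For (a), choose the overall phase so that the bulk gap is real. The complex conjugate solution has the same free energy $\Omega$ per unit length and the opposite current. Form the periodic state

$$\mathrm{Re}\,\Delta+i\,\sigma(y)\,\mathrm{Im}\,\Delta,$$

where $\sigma=\pm1$ is a square wave of period $L$ whose steps are smoothed over a fixed length.

Since $\mathrm{Im}\,\Delta$ is localized at the wall and the theory is exponentially local, the free energy per period is $L\Omega+O(1)$. For the same reason the current is

$$\mathbf j=\sigma(y)\,j_y(x)\,\hat{\mathbf y}+\delta\mathbf j,$$

where the $L^2$ norm of $\delta\mathbf j$ over one period is bounded independently of $L$. The uniform solution has $j_x=0$ by current conservation.

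Now multiply this state by $e^{i\chi}$. The minimum over $\chi$ of the last two terms in (4) is $-(2/N)\|P\mathbf j\|^2$, where $P$ projects onto gradients. The Fourier components of $\sigma$ lie at $Q=2\pi n/L$ with $n$ odd, and they satisfy $Q^2|\sigma_Q|^2\simeq16/L^2$ at long wavelengths. Also $\iint j_yG_Qj_y=J^2/|Q|+O(1)$. Therefore

$$\|P(\sigma j_y\hat{\mathbf y})\|^2=L\sum_QQ^2|\sigma_Q|^2\iint j_yG_Qj_y\ \ge\ \frac{8J^2}\pi\ln\frac L\xi-O(1).$$

By the triangle inequality, $\delta\mathbf j$ changes this by at most $O(\sqrt{\ln(L/\xi)})$. The free energy per unit length of the modulated state thus obeys

$$\Omega_L-\Omega\le-\frac1L\left[\frac{16J^2}{\pi N}\ln\frac L\xi-O\Big(\sqrt{\ln(L/\xi)}\Big)\right].\tag{14}$$

The right side is negative for large $L$, whatever the energy of a domain boundary.

For (b), add $it\,\eta\cos Qy$ to the real solution. The second variation is even in $Q$, is smooth by exponential locality, and vanishes at $Q=0$. The cost per unit length is therefore $t^2O(Q^2)$.

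Then apply the phase $\chi=\chi_0e^{-Qx}\sin Qy$ with $Q>0$. Per unit length, the last two terms in (4) are

$$\tfrac12\chi_0tQ\,[J_1+O(Q)]+\tfrac1{16}N\chi_0^2Q .$$

Choosing $\chi_0=-4tJ_1/N$ gives, to order $t^2$,

$$\delta\Omega\le-t^2\left[\frac{J_1^2}N\,Q-O(Q^2)\right]<0 .\qquad\blacksquare\tag{15}$$

*The (110) wall.* Keep the $B_1$ and $s$ channels, and write the uniform $d+is$ state as $\Delta_d(x)\sin2\theta+i\Delta_s(x)$. By the real solution we mean the one reached by iterating the gap equation from the bulk value.

**Result 4.** *(a) At the temperature where the uniform $d+is$ state would first branch off, the real solution is already unstable to a modulated state. This holds for every $s$-wave coupling.*

*(b) At $T>0$, no uniform state with $\Delta_d\ge0$ nondecreasing and $\Delta_s\ge0$, $\Delta_s\not\equiv0$, minimizes the surface free energy.*

By Result 3, it suffices to show that the net current does not vanish. This needs an argument, because at finite temperature the continuum states carry current as well as the bound states.

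We begin with (b). For $\theta>0$, the real part $\Delta_1(s)$ of the gap is nondecreasing along the whole trajectory. Replace $\Delta_s$ by $t\Delta_s$ with $0\le t\le1$, and let $I(t)=\mathrm{Tr}\tanh(H/2T)$. Then $I(0)=0$, and

$$\frac{dI}{dt}=\frac1{2T}\mathrm{Tr}\Big[\Delta_s\Gamma\prod_{\epsilon>0}\big(1+H^2/\epsilon^2\big)^{-2}\Big],\qquad
H^2=-\partial_s^2+|\Delta|^2+t\Delta_s'\tau_1-\Delta_1'\Gamma .\tag{16}$$

Choose the basis in which $\tau_1$ is diagonal and $\Gamma$ has unit off-diagonal entries. The off-diagonal potential in $H^2$ is then $-\Delta_1'\le0$, and it is not identically zero. By the Trotter formula, all entries of the kernel of $e^{-rH^2}$ are positive for $r>0$. The same holds for $(\epsilon^2+H^2)^{-1}$, and hence for the product in (16). It follows that $dI/dt>0$.

Conjugation by $\tau_1$ shows that $I$ is odd in $\theta$. The integrand of (5) therefore has one sign, and $J\ne0$. This proves (b).

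The same calculation at $t=0$ proves (a), once we know that the critical mode has one sign and that the real solution is monotone.

For the sign, let $\mathcal G=(i\epsilon-H)^{-1}$ in the real state, so that $\Gamma\mathcal G\Gamma=-\mathcal G^\dagger$. An $s$-wave perturbation $i\eta(x)$ changes $\ln\det(i\epsilon-H)$ at second order by

$$\tfrac12\iint\eta(s)\,\eta(s')\;\mathrm{tr}\big[\mathcal G(s,s')\mathcal G(s,s')^\dagger\big]ds\,ds' .$$

This kernel is positive, and it enters $F$ with a minus sign. All other terms depend only on $\eta^2$. If $\eta$ changed sign, replacing it by $|\eta|$ would strictly lower the second variation. The first zero mode therefore has one sign.

For monotonicity, keep a finite frequency cutoff. Write $a=\tanh\alpha$, and let $\tanh\beta$ be the Riccati amplitude integrated in the opposite direction. Then

$$\alpha'=\Delta_1-\epsilon\sinh2\alpha,\qquad-\beta'=\Delta_1-\epsilon\sinh2\beta .$$

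The gap equation expresses $\Delta_d$ as a positively weighted sum of $\tanh U$ over outgoing legs with $\theta>0$, where $U=\alpha+\beta$.

Both $\alpha$ and $\beta$ increase when $\Delta_1$ is increased everywhere. Comparing $\Delta_1(s)$ with its translates shows that $U$ is nondecreasing whenever $\Delta_1$ is. Moreover, $U$ is odd in $s$ and does not exceed its bulk value. The iteration therefore preserves nonnegative nondecreasing profiles, and its first step lowers the profile.

It remains to show that the iteration preserves the order of two profiles on $x>0$. With $W=\beta-\alpha$ and $\vartheta=\arctan\sinh U$, we have

$$\vartheta'=2\epsilon\sinh W,\qquad W'=2\epsilon\sinh U\cosh W-2\Delta_1 .$$

Let $\Delta_1\le\hat\Delta_1$ on $s>0$. The difference $\vartheta-\hat\vartheta$ vanishes at $s=0$ and is nonpositive at infinity. At a positive interior maximum, the first equation would give $W=\hat W$ and $W'\le\hat W'$. The second equation would give $W'>\hat W'$, which is a contradiction.

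The iterates therefore decrease to a nondecreasing solution. This property survives removal of the cutoff. ∎

*Small misorientation with mixing.* Imaginary admixtures $i\eta$ shift the zero mode by $\mathrm{sgn}(\Delta_{\rm out})\int|\psi|^2\eta\,ds$, the first-order effect used for the $d+is$ transition in Ref. [5]. Only their values at the nodes matter. The $A_1$ value $\eta_A=\eta_s-\eta_{g_1}$ is the same on both legs. The $B_2$ value $\eta_B=\eta_{d_2}$ changes sign on reflection, and the $A_2$ component vanishes at the nodes.

Set $\eta_{A,B}=-\phi_o^2\Delta_0\,\zeta_{A,B}$. Equation (10) then holds with

$$\mathbf Z=\nabla\chi+(\zeta_B,\zeta_A).$$

By the same counting as in (iii), the cost of an admixture is its local bulk cost at $T=0$. Use the $B_1$ gap equation and put $L_X=\ln(T_c/T_{cX})$. The cost per unit area is

$$N\Big[\sum_X\langle Y_X^2\rangle\eta_X^2L_X+\big\langle\eta^2\big(\ln|2\cos2\phi|-\tfrac12\big)\big\rangle\Big].$$

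This form is positive because the bulk phase is stable. Shorter wavelengths cannot lower it: at wave vector $\mathbf q$, the bulk response $1/\mathcal E$ is replaced by the smaller quantity $\mathcal E/[\mathcal E^2+(\mathbf v_f\cdot\mathbf q)^2/4]$. Gradient couplings between $\eta$ and $\chi$ are of relative order $1/|\Delta(\phi)|\ell$ and belong to the terms neglected in (iii).

Insert $\ln|2\cos2\phi|=\cos4\phi-\frac12\cos8\phi+\cdots$ and minimize at fixed nodal values. The braces in (9) gain the term $\frac12\int(\zeta_A^2/\mu_A+\zeta_B^2/\mu_B)\,d^2R$, where

$$\mu_A=\begin{pmatrix}1&-1\end{pmatrix}\begin{pmatrix}L_s-\frac12&\frac12\\[2pt]\frac12&\frac12L_{g_1}-\frac38\end{pmatrix}^{-1}\begin{pmatrix}1\\-1\end{pmatrix},\qquad\mu_B=\frac2{L_{d_2}-1}.\tag{17}$$

For an $s$-wave admixture alone, $\mu_A=1/(L_s-\frac12)$.

Next write

$$\tilde T\ln\cosh(e/\tilde T)=\max_{|m|\le1}\big[me-\tilde Th(m)\big],\qquad h(m)=\int_0^m\mathrm{artanh}\,m'\,dm' .$$

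The variable $m(u,y_0)$ measures the occupation of the zero modes. Minimizing over $\chi$ and $\zeta_{A,B}$ reduces the braces in (9) to

$$-\tfrac12\langle m,Km\rangle+\tilde T\int h(m)\,du\,dy_0,\qquad K=K_\chi+\mu_BK_x+\mu_AK_y ,\tag{18}$$

where $K_{x,y}(Q;u,u')=\int V_{x,y}(u,x)V^*_{x,y}(u',x)\,dx$.

**Result 5.** *To leading order in $\phi_o$, and for all couplings with a stable $B_1$ bulk phase, $T^*=\frac14\Lambda\phi_o^2\Delta_0$ with $\Lambda=\sup_Q\|K(Q)\|$. This coefficient satisfies*

$$\max\big(0.64,\tfrac{16}9\mu_A\big)\le\Lambda\le1+\tfrac{12}5\mu_A+\tfrac43\mu_B .\tag{19}$$

*The first instability has $Q\ne0$, and the equilibrium state is nonuniform at every $0<T<T^*$.*

The formula for $T^*$ follows from (18), since $h(m)\ge m^2/2$ with equality at second order. Direct integration gives

$$\mathrm{Tr}\,K_{y,x}(Q)=\frac43\pm\frac{16}{15(1+Q^2)}.$$

Together with Result 2, this gives the upper bound in (19).

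Let $k_i(Q)=\frac12\iint K_i\,du\,du'$ be the Rayleigh quotient for $m$ independent of $u$. The inequality $\int we^{-k_\pm x}du\ge\frac43e^{-x}$ implies

$$k_y(0)\ge\frac{16}9,\qquad k_x(Q)\ge\frac89\,\frac{Q^2}{1+Q^2}.\tag{20}$$

The first of these, with Result 2, gives the lower bound in (19).

Since $\int V_y\,dx=2$ at $Q=0$, the net current of a uniform state is proportional to $\int m\,du$. Uniform states and modes with $\int m\,du\ne0$ are excluded by Result 3. It remains to exclude those with zero mean.

At $Q=0$ we have $K_\chi=K_x$. This kernel acts only on odd functions of $u$ and has trace $4/15$. The kernel $K_y$ acts only on even functions, and its trace on functions of zero mean is at most $\frac{12}5-\frac{16}9=\frac{28}{45}$. Every uniform $m$ with zero mean therefore has a Rayleigh quotient of at most

$$\kappa_0=\max\big[\tfrac{28}{45}\mu_A,\ \tfrac4{15}(1+\mu_B)\big].$$

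We now exhibit a pattern of constant $|m|$ with a quotient $\kappa>\kappa_0$. If the first entry of $\kappa_0$ is the larger, a constant $m$ does this by (20). Otherwise, take $m$ independent of $u$ and equal to a square wave in $y_0$ with $Q=\frac12$. Its harmonics have weights $8/\pi^2n^2$ for odd $n>0$. By (20), the $K_x$ term contributes at least

$$\frac8{9\pi}\tanh\pi>0.281 .$$

For the $K_\chi$ term we keep only the first harmonic and use the trial phase $e^{-x/4}e^{iy/2}$, for which $\int|\nabla\chi|^2dx=5/8$. The Schwarz inequality gives

$$\Big|\int e\,du\Big|=\int_0^2\frac{k^2(2-k)\,dk}{(k+\frac14)^2+\frac14}\ \ge\ \frac{\big[\int_0^2k(2-k)\,dk\big]^2}{\int_0^2(2-k)\big[(k+\frac14)^2+\frac14\big]dk}=\frac{128}{189}.$$

The $K_\chi$ term therefore contributes at least $\frac8{\pi^2}\cdot\frac45\big(\frac{128}{189}\big)^2>0.297$. Hence

$$\kappa>0.297+0.281\mu_B>\tfrac4{15}(1+\mu_B).$$

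Since $\Lambda\ge\kappa>\kappa_0$, a uniform mode of zero mean cannot be the first to become unstable.

Below $T^*$, define $f(\kappa)=\min_m[-\kappa m^2/2+\tilde Th(m)]$. Per unit length, a uniform state of zero mean gives (18) a value of at least $2f(\kappa_0)$, while our pattern attains $2f(\kappa)$. If $f(\kappa_0)<0$, then $f(\kappa)<f(\kappa_0)$ and the pattern is lower. If $f(\kappa_0)=0$, the uniform state has nonnegative energy, whereas the minimum of (18) is negative below $T^*$. In neither case is the uniform state the equilibrium state. ∎

Equation (18) also gives the change in surface free energy. At $T=0$ the equilibrium value lies below that of the real solution by

$$\frac{\sqrt2}4\,C\,N\Delta_0\,\phi_o^3,\qquad0.297+0.281\mu_B\le C\le\Lambda .$$

## IV. Conclusions

The real order parameters of Ref. [1] describe the surface only above a temperature $T^*(\phi_o)$, which is positive at every misoriented wall. The uniform $d+is$ state does not take over at that temperature. Its current couples linearly to the phase of the condensate, and the resulting energy gain is proportional to $|Q|$. At long wavelengths this exceeds any gradient cost. Subdominant pairing therefore raises the onset temperature of the modulated state, as (19) shows, rather than restoring translation symmetry.

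The results differ in status. Results 1, 3 and 4 follow from exact inequalities of the mean-field quasiclassical theory, under the hypotheses stated with them. Results 2 and 5 rest on the small-angle expansion (9). We have given the orders of the neglected terms but have not proved uniform error bounds. Within that expansion, the analysis of (9) and (18) is exact.

Two cases remain open. At general orientations we have not excluded uniform complex states with exactly zero net current. At the (110) wall below onset, Result 4(b) assumes the usual shape of the profile.

Result 1 holds for any penetration depth, since a vanishing vector potential is an admissible trial field. The other results require $\lambda$ to exceed the period of the pattern. Screening cuts off the logarithm in (14), so a uniform $d+is$ state may survive when its domain boundaries are costly. The law (12) applies for $\xi/\lambda\ll\phi_o\ll1$; at still smaller angles the Meissner instability [6,7] takes over. Disorder, surface roughness and magnetic order have not been included.
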